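\documentclass[12pt,twoside]{article}
\usepackage{amsmath,amssymb}

\newcommand{\Rb}{\mathbb{R}}
\newcommand{\Rbn}{\mathbb{R}^{n-1}}
\newcommand{\pip}{\Pi_{+}}
\newcommand{\la}{\lambda}
\newcommand{\qed}{\mbox{$\quad\blacksquare$}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]
\newtheorem{defin}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\large\bf A Short Proof of the Sharp Growth Estimate\\
for Modified Poisson Integrals in a Half Space}\\
\medskip
Claude. Autonomous unpublished manuscript
\end{center}
\bigskip

\begin{quotation}\noindent
{\sc Abstract.} Siegel and Talvila found the growth rate of modified
Poisson integrals in a half space of $\Rb^{n}$ and showed that it cannot
be improved along any sequence tending to infinity. A short elementary
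proof of their theorem is given, in which all dimensions, exponents and
directions of approach are treated at once. Sharpness is reduced to the
fact that $(1+\tau^{2})^{-\la}$ is not a polynomial. The data that
exhibit it are smooth and non-negative.
\end{quotation}
\bigskip

\section{Introduction.}

Write the points of $\pip=\{x\in\Rb^{n}\mid x_{n}>0\}$ $(n\geq2)$ as
$x=(y,x_{n})$ with $y\in\Rbn$, and define $\theta\in[0,\pi/2)$ by
$x_{n}=|x|\cos\theta$. For non-zero $y'\in\Rbn$ put
$\Theta=y\cdot y'/(|x|\,|y'|)$. Since $|y|=|x|\sin\theta$, we have
$|\Theta|\leq\sin\theta$.

Fix a real number $\la>0$ and an integer $M\geq0$. The modified kernel is
\begin{equation}
K_{M}(\la,x,y')=\bigl[|y'-y|^{2}+x_{n}^{2}\bigr]^{-\la}
-\sum_{m=0}^{M-1}\frac{|x|^{m}}{|y'|^{m+2\la}}\,C_{m}^{\la}(\Theta),
\label{kernel}
\end{equation}
where the $C_{m}^{\la}$ are the Gegenbauer polynomials and an empty sum
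is zero. For measurable $f\colon\Rbn\to\Rb$ with
\begin{equation}
\int\limits_{\Rbn}\frac{|f(y')|\,dy'}{|y'|^{M+2\la}+1}<\infty,
\label{data}
\end{equation}
the modified Poisson integral is
\begin{equation}
F_{\la,M}[f](x)=\int\limits_{|y'|>1}f(y')\,K_{M}(\la,x,y')\,dy'.
\label{F}
\end{equation}

Such integrals solve boundary value problems whose data grow too fast
for the ordinary Poisson integral. Let $\alpha_{n}=\pi^{-n/2}\Gamma(n/2)$
and take a continuous cutoff $w\colon\Rbn\to[0,1]$ that equals $0$ for
$|y'|\leq1$ and $1$ for $|y'|\geq2$. Put
\begin{align}
u(x)&=\alpha_{n}x_{n}\Bigl(F_{\frac n2,M}[wf](x)
+\int_{\Rbn}(1-w)f\,K_{0}(\tfrac n2,x,y')\,dy'\Bigr),\label{u}\\
v(x)&=\frac{\alpha_{n}}{n-2}\Bigl(F_{\frac{n-2}{2},M}[wf](x)
+\int_{\Rbn}(1-w)f\,K_{0}(\tfrac{n-2}{2},x,y')\,dy'\Bigr),\label{v}
\end{align}
the latter for $n\geq3$. When $f$ is continuous and satisfies
\eqref{data} for the relevant $\la$, the function $u$ solves the
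Dirichlet problem with data $f$ (Yoshida, \cite{Yoshida}) and $v$ solves
the Neumann problem (Gardiner, \cite{Gardiner}). For earlier kernels of
this kind in the half plane, see \cite{FS}.

The main theorem of Siegel and Talvila (\cite{ST}, Theorem 2.1) states
that
\begin{equation}
F_{\la,M}[f](x)=o(|x|^{M}\sec^{2\la}\theta)
\qquad(x\in\pip,\ |x|\to\infty)
\label{growth}
\end{equation}
and that this is best possible along every sequence tending to infinity
(Definition \ref{sharp} below). Throughout, $g=o(\omega)$ means that the
supremum of $|g|/\omega$ over $\{x\in\pip\mid |x|=r\}$ tends to $0$ as
$r\to\infty$. The Dirichlet estimate, with a weaker kind of sharpness for
$M=0$, goes back to \cite{ST96}. Mizuta and Shimomura (\cite{MS}) later
studied growth and weighted boundary limits of modified Poisson
integrals. Pan and Deng (\cite{PD}) recovered the Dirichlet estimate as
one of a family of estimates valid outside exceptional sets.

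The hard part of the theorem is sharpness, because $K_{M}$ changes sign.
The only earlier proof known to me is that of \cite{ST}. It uses an
integral representation of $K_{M}$ and the zeros of the Gegenbauer
polynomials to locate regions of constant sign. Separate data are built
for tangential and non-tangential sequences, with reflected terms in the
tangential case to offset contributions of unknown sign. The case $n=2$
and sequences that do not lie in a plane need further arguments.

The proof in Section 2 never determines the sign of the kernel. The new
ingredient is Lemma \ref{lemma}(b). On a suitable line segment, the
normalised kernel is a fixed function minus a polynomial of degree less
than $M$, so it cannot be small on the whole segment. The other
ingredients are familiar. The upper bound comes from the customary
splitting according to the size of $|x|/|y'|$ (compare \cite{PD}) and
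from dominated convergence, as in \cite{ST}. The data are sums of bumps,
again as in \cite{ST}, but here they are assembled by the classical
gliding hump method, whose history is outlined in \cite{Sokal}. Talvila
(\cite{Talvila}, Theorem 1(b)) used the closely related Uniform
Boundedness Principle to prove a sharpness result for Poisson integrals
in the disc. None of the cited results is needed in the proof.

In Section 3 the same lemma gives the corresponding theorem of
\cite{ST} for decaying data.

\section{The first modified kernel.}

The polynomials $C_{m}^{\la}(t)$ are by definition the Taylor
coefficients of $(1-2ts+s^{2})^{-\la}$ at $s=0$. For $s>0$ and $|t|<1$
let
\begin{equation}
R(s,t)=s^{-M}\Bigl[(1-2ts+s^{2})^{-\la}
-\sum_{m=0}^{M-1}C_{m}^{\la}(t)\,s^{m}\Bigr].
\label{R}
\end{equation}
As $|y'-y|^{2}+x_{n}^{2}=|y'|^{2}-2\Theta|x|\,|y'|+|x|^{2}$, we can
rewrite \eqref{kernel} as
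\begin{equation}
K_{M}(\la,x,y')=\frac{|x|^{M}}{|y'|^{M+2\la}}\,
R\Bigl(\frac{|x|}{|y'|},\Theta\Bigr).
\label{KR}
\end{equation}

\begin{lem}\label{lemma}
Let $\delta=\min(1,M+2\la)$. There are constants $A,c>0$, depending only
on $\la$ and $M$, such that for each $\theta\in[0,\pi/2)$
\begin{itemize}
\item[(a)] $|R(s,t)|\cos^{2\la}\theta\leq A(1+s)^{-\delta}$ for all
$s>0$ and $|t|\leq\sin\theta$;
\item[(b)] $|R(s,\sin\theta)|\cos^{2\la}\theta>c$ for some $s\in[1,3]$.
\end{itemize}
\end{lem}

\noindent
{\it Proof}: (a) The function $(1-2ts+s^{2})^{-\la}$ is smooth near the
compact set $0\leq s\leq\frac12$, $|t|\leq1$. By Taylor's theorem, $R$
is therefore bounded for $0<s\leq\frac12$, uniformly in $t$. For
$s\geq\frac12$ use
\[
1-2ts+s^{2}=(1-ts)^{2}+s^{2}(1-t^{2})\geq s^{2}\cos^{2}\theta
\]
to get
\[
|R(s,t)|\cos^{2\la}\theta\leq s^{-M-2\la}
+\sum_{m=0}^{M-1}s^{m-M}\max_{[-1,1]}|C_{m}^{\la}|.
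\]
Every exponent of $s$ on the right is at most $-\delta$, so (a) follows.

(b) Put $s=\sin\theta+\tau\cos\theta$ with $1\leq\tau\leq2$. Then
$1\leq s\leq3$ and $1-2s\sin\theta+s^{2}=(1+\tau^{2})\cos^{2}\theta$.
Hence
\begin{equation}
s^{M}R(s,\sin\theta)\cos^{2\la}\theta
=(1+\tau^{2})^{-\la}-p_{\theta}(\tau),
\label{key}
\end{equation}
where $p_{\theta}$ belongs to the space $\mathcal P$ of polynomials of
degree less than $M$ (with $\mathcal P=\{0\}$ if $M=0$). The function
$(1+\tau^{2})^{-\la}$ is real analytic and positive on $\Rb$ and tends
to $0$ at infinity, so it does not agree with a polynomial on $[1,2]$.
Being finite dimensional, $\mathcal P$ is closed in $C[1,2]$. The
uniform distance $d$ from $(1+\tau^{2})^{-\la}$ to $\mathcal P$ is thus
positive, and it depends only on $\la$ and $M$. For some $\tau\in[1,2]$
the right side of \eqref{key} has modulus at least $d$. Since $s\leq3$,
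(b) holds with $c=3^{-M}d/2$. \qed

\bigskip
The notion of sharpness is that of \cite{ST}, Definition 2.1.

\begin{defin}\label{sharp}
A function $\omega\colon\pip\to(0,\infty)$ is a sharp growth condition
for $F_{\la,M}$ when both of the following hold.
\begin{itemize}
\item[(i)] Every $f$ that satisfies \eqref{data} has
$F_{\la,M}[f]=o(\omega)$.
\item[(ii)] For every positive function $\psi=o(\omega)$ on $\pip$ and
every sequence $\{x^{(i)}\}$ in $\pip$ with $|x^{(i)}|\to\infty$, some
continuous $f$ that satisfies \eqref{data} has
$F_{\la,M}[f](x^{(i)})/\psi(x^{(i)})\not\to0$.
\end{itemize}
\end{defin}

\begin{theo}\label{main}
For all $n\geq2$, $\la>0$ and integers $M\geq0$, the function
$\omega(x)=|x|^{M}\sec^{2\la}\theta$ is a sharp growth condition for
$F_{\la,M}$. In (ii) one can take $f$ to be non-negative, of class
$C^{\infty}$ and zero for $|y'|\leq2$, with
\begin{equation}
\limsup_{i\to\infty}\frac{|F_{\la,M}[f](x^{(i)})|}{\psi(x^{(i)})}=\infty.
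\label{limsup}
\end{equation}
\end{theo}

The first sentence is the theorem of Siegel and Talvila. Step I below
proves the estimate, Step II finds a bump that attains it up to a
constant at a single point, and Step III adds such bumps together.

\bigskip
\noindent
{\it Proof}: Let $d\mu=|y'|^{-M-2\la}dy'$ on $\{|y'|>1\}$ and
$\|f\|=\int|f|\,d\mu$. This norm is finite under \eqref{data}. By
\eqref{KR},
\begin{equation}
T_{x}f:=\frac{F_{\la,M}[f](x)}{\omega(x)}=\int k_{x}f\,d\mu,
\qquad
k_{x}(y')=R\Bigl(\frac{|x|}{|y'|},\Theta\Bigr)\cos^{2\la}\theta.
\label{T}
\end{equation}

\smallskip
\noindent
{\bf Step I}\,\, Lemma \ref{lemma}(a) shows that the integral converges
absolutely and
\begin{equation}
|T_{x}f|\leq A\int\Bigl(1+\frac{|x|}{|y'|}\Bigr)^{-\delta}
|f(y')|\,d\mu(y')\leq A\|f\|.
\label{upper}
\end{equation}
The middle term depends on $x$ only through $|x|$, and by dominated
convergence it tends to $0$ as $|x|\to\infty$. This proves (i).

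\smallskip
\noindent
{\bf Step II}\,\, Let $x\in\pip$ with $|x|\geq8$. Write $y=|y|e$ with $e$
a unit vector of $\Rbn$, and take $s$ from Lemma \ref{lemma}(b). At the
point $y'=|x|e/s$ we have $|y'|\geq|x|/3$ and $\Theta=\sin\theta$, and
$|k_{x}(y')|>c$. By continuity, this point is the centre of a ball in
$\{|y'|>|x|/4\}$ on which $k_{x}$ has constant sign and modulus greater
than $c$. Choose a $C^{\infty}$ function $\varphi_{x}\geq0$, supported
in that ball, with $\|\varphi_{x}\|=1$. Then
\begin{equation}
|T_{x}\varphi_{x}|\geq c
\qquad\text{and}\qquad
\varphi_{x}(y')=0\quad\text{for }|y'|\leq|x|/4.
\label{bump}
\end{equation}

\smallskip
\noindent
{\bf Step III}\,\, Let $\psi$ and $\{x^{(i)}\}$ be as in (ii), and fix
$q\in(0,1)$ with $Aq/(1-q)\leq c/3$. Select a subsequence
$z_{1},z_{2},\ldots$ of $\{x^{(i)}\}$ inductively so that
\begin{equation}
|z_{j}|\geq8,\qquad
\frac{\psi(z_{j})}{\omega(z_{j})}\leq\frac{q^{j}}{j},\qquad
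\Bigl|T_{z_{j}}\Bigl(\sum_{\ell<j}q^{\ell}\varphi_{z_{\ell}}\Bigr)\Bigr|
\leq\frac{c\,q^{j}}{3}.
\label{select}
\end{equation}
Once $z_{1},\ldots,z_{j-1}$ are fixed, every sufficiently late term of
the sequence will serve as $z_{j}$, by $\psi=o(\omega)$ and Step I. Set
\[
f=\sum_{\ell=1}^{\infty}q^{\ell}\varphi_{z_{\ell}}.
\]
As $|z_{\ell}|\to\infty$, the sum is locally finite by \eqref{bump}. So
$f$ is smooth, non-negative and zero for $|y'|\leq2$. It satisfies
\eqref{data} because $\|f\|=\sum q^{\ell}<\infty$. Now split
$T_{z_{j}}f$ into the terms with $\ell=j$, $\ell<j$ and $\ell>j$, and
apply \eqref{bump}, \eqref{select} and \eqref{upper}, respectively:
\[
|T_{z_{j}}f|\geq c\,q^{j}-\frac{c\,q^{j}}{3}-\frac{A\,q^{j+1}}{1-q}
\geq\frac{c\,q^{j}}{3}.
\]
With \eqref{select} this gives
$|F_{\la,M}[f](z_{j})|\geq(cj/3)\,\psi(z_{j})$ for every $j$, which
proves \eqref{limsup} and (ii). \qed

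\bigskip
The estimates of \cite{ST} for the Dirichlet and Neumann solutions
follow, along with their sharpness.

\begin{cor}\label{DN}
Let $f$ be continuous and satisfy \eqref{data}, with $\la=n/2$ in the
case of \eqref{u} and $\la=(n-2)/2$, $n\geq3$, in the case of \eqref{v}.
Then
\[
u(x)=o(|x|^{M+1}\sec^{n-1}\theta),\qquad
v(x)=o(|x|^{M}\sec^{n-2}\theta).
\]
Both estimates are sharp in the sense of Definition \ref{sharp}, with
$u$ or $v$ in place of $F_{\la,M}[f]$.
\end{cor}

\noindent
{\it Proof}: The integrals containing $(1-w)f$ extend over $|y'|\leq2$,
so they are $O(|x|^{-2\la})$ and hence $o(\omega)$. For the data
constructed in Theorem \ref{main} they vanish, and $wf=f$. The assertions
about $v$ are now immediate. For $u$, note that
$x_{n}|x|^{M}\sec^{n}\theta=|x|^{M+1}\sec^{n-1}\theta$ and apply the
theorem with $\psi/x_{n}$ in place of $\psi$. \qed

\begin{rem}
{\rm Steps I and II show that for $|x|\geq8$ the functional
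$f\mapsto F_{\la,M}[f](x)$ on $L^{1}(\mu)$ has norm between
$c\,\omega(x)$ and $A\,\omega(x)$. The lower bound uses only the degree
of the polynomial subtracted in \eqref{R}, and not its coefficients.}
\end{rem}

\section{The second modified kernel.}

For decaying data, Siegel and Talvila expand in powers of $|y'|/|x|$
instead. Let $M\geq1$ and
\[
\tilde K_{M}(\la,x,y')=\bigl[|y'-y|^{2}+x_{n}^{2}\bigr]^{-\la}
-\sum_{m=0}^{M-1}\frac{|y'|^{m}}{|x|^{m+2\la}}\,C_{m}^{\la}(\Theta).
\]
For measurable $f$ with
\begin{equation}
\int\limits_{\Rbn}|f(y')|\,(|y'|^{M-1}+1)\,dy'<\infty,
\label{decay}
\end{equation}
put $\tilde F_{\la,M}[f](x)=\int_{\Rbn}f(y')\tilde K_{M}(\la,x,y')\,dy'$.
The next result is Theorem 4.1 of \cite{ST}, where it controls the
remainders in asymptotic expansions of the Dirichlet and Neumann
integrals.

\begin{theo}\label{second}
The function $\tilde\omega(x)=|x|^{-(M+2\la-1)}\sec^{2\la}\theta$ is a
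sharp growth condition for $\tilde F_{\la,M}$, with \eqref{decay}
replacing \eqref{data} in Definition \ref{sharp}.
\end{theo}

\noindent
{\it Proof}: With $s=|y'|/|x|$ we have
$\tilde K_{M}=|x|^{-2\la}s^{M}R(s,\Theta)$. Thus
$\tilde F_{\la,M}[f](x)/\tilde\omega(x)=\int k_{x}f\,d\mu$, where now
\[
d\mu=|y'|^{M-1}dy'\quad\text{on }\Rbn\setminus\{0\},\qquad
k_{x}(y')=s\,R(s,\Theta)\cos^{2\la}\theta.
\]
Here $\delta=1$, so Lemma \ref{lemma}(a) gives
$|k_{x}(y')|\leq A|y'|/(|x|+|y'|)$. This bound is at most $A$ and tends
to $0$ as $|x|\to\infty$, which is all that Step I requires. In Step II
use the point $y'=s|x|e$, with $s\in[1,3]$ from Lemma \ref{lemma}(b).
There $|y'|\geq|x|$ and $|k_{x}(y')|>c$, so \eqref{bump} holds again.
Step III is unchanged. The function it produces lies in $L^{1}(\mu)$ and
vanishes for $|y'|\leq2$, and so satisfies \eqref{decay}. \qed

\end{document}
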